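# A short proof of the gap laws for generalized Zeckendorf decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bower, Insoft, Li, Miller and Tosteson determined the average gap distribution, the typical individual gap distribution, and the law of the longest gap in generalized Zeckendorf decompositions. We give a short, self-contained proof of all three results for every positive linear recurrence, with no extra hypothesis on coefficients or roots. The longest gap comes from one bijection and a first-order recursion. The other two laws come from a geometric series. We also correct three points in the original statements.

## 1. Introduction

### Setting

Fix nonnegative integers $c_1,\dots,c_L$ with $c_1c_L>0$, excluding the trivial case $L=c_1=1$. The associated positive linear recurrence sequence is
$$
G_{n+1}=\sum_{s=1}^{\min(n,L)}c_sG_{n+1-s}+\mathbf 1_{\{n<L\}}\qquad(n\ge0). \tag{1}
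$$
Let $\lambda>1$ solve $\sum_s c_s\lambda^{-s}=1$, and put
$$
a=\lim_{n\to\infty}G_n\lambda^{-n},\qquad K=a\lambda(\lambda-1).
$$
Let $z$ be one more than the length of the longest run of zeros in $c_1,\dots,c_L$. Thus $z=1$ when all $c_s\ge1$.

Every positive integer $m$ has a unique *legal decomposition* as a sum of terms $G_i$. The definition, a proof, and the existence of $a$ are in Section 2. List the indices of the summands in order, with multiplicity. The *gaps* of $m$ are the differences between consecutive entries of this list.

Let $X_f(m)$ be the number of gaps of length at least $f$, and let $\Lambda(m)$ be the longest gap. Write $\mathbb P_n$, $\mathbb E_n$, $\operatorname{Var}_n$ when $m$ is uniform on the integers of $[G_n,G_{n+1})$. The *individual* and *average* gap distributions are
$$
\nu_m(k)=\frac{X_k(m)-X_{k+1}(m)}{X_0(m)},\qquad 
P_n(k)=\frac{\mathbb E_nX_k-\mathbb E_nX_{k+1}}{\mathbb E_nX_0}\qquad(k\ge0).
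$$
If $m$ has only one summand, set $\Lambda(m)=0$ and let $\nu_m$ be the unit mass at $0$. Implied constants depend only on the recurrence.

**Theorem.** *The following hold for every positive linear recurrence sequence.*

**(A) Average gaps.** *The Lekkerkerker constant $C=\lim \mathbb E_nX_0/n$ exists and is positive. The limits $P(k)=\lim P_n(k)$ exist and form a probability distribution, given explicitly by (9) and (11) below. Moreover,*
$$
P(k)=\frac{a(\lambda-1)^2}{C}\,\lambda^{-k}\qquad(k>z).
$$
*If all $c_s\ge1$, this covers every $k\ge2$, and*
$$
P(0)=1-\frac{1-a}{C},\qquad P(1)=\frac{1-2a+a/\lambda}{C}.
$$

**(B) Individual gaps.** *Let $m_n$ be uniform on $[G_n,G_{n+1})$, with arbitrary dependence between different $n$. Almost surely, $\nu_{m_n}\to P$ in distribution.*

**(C) Longest gap.** *Uniformly for integers $n,f\ge1$,*
$$
\mathbb P_n(\Lambda<f)=\exp(-nK\lambda^{-f})+O(f\lambda^{-f}).
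$$

**(D) Its mean and variance.** *Put $\ell=\log\lambda$ and $\xi_n=\log(nK)/\ell$, and let $\gamma$ be Euler's constant. As $n\to\infty$,*
$$
\mathbb E_n\Lambda=\xi_n+\frac{\gamma}{\ell}-\frac12+\Phi(\xi_n)+o(1),\qquad
\operatorname{Var}_n\Lambda=\frac{\pi^2}{6\ell^2}+\Psi(\xi_n)+o(1).
$$
*Here $\Phi$ and $\Psi$ are the continuous $1$-periodic functions defined in (12). Both errors are $O(n^{-1/2}\log^3n)$.*

### Previous work

After special cases in [1], Bower, Insoft, Li, Miller and Tosteson [3, Theorems 1.5, 1.7, 1.9] obtained these results, apart from the corrections described below. All references to [3] are to its February 2014 arXiv text.

For (A) and (B) they assume that all $c_s\ge1$. Their proof of (B) uses case-by-case counts of pairs of gaps, the central limit theorem for the number of summands [10], and characteristic functions. Dorward et al. [5] turned that argument into a general criterion.

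For (C) and (D), the authors of [3] assume that two auxiliary polynomials have no multiple roots and no roots on the unit circle. For each $f$ they construct a rational generating function with about $f$ poles. They control all these poles using Rouché's theorem and derivative bounds, and then apply Euler–Maclaurin summation.

The most conceptual earlier treatment I know is that of Ben-Ari and Miller [2], which allows zero coefficients. They represent the uniform measure as a conditioned Markov chain, using Perron–Frobenius theory and a Doob transform. Limit theorems and regeneration for this chain then give their gap laws, including the average distribution and convergence in probability of the individual distributions.

Li and Miller [9] proved central limit theorems for the gap counts when all $c_s\ge1$, by the method of moments. Recently Chen, Chen, Hii and Miller [4] sought elementary proofs in the presence of zero coefficients. They obtained the average law for $G_{n+1}=G_n+G_{n-p}+G_{n-p-q}$, treating small gaps when $p<q+2$.

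### What is new

The main contribution is the proof. It uses no Markov chain, central limit theorem, two-gap count, or polynomial depending on $f$. It quotes no result about Zeckendorf decompositions. Its only outside inputs are one partial fraction expansion, the Borel–Cantelli lemma, and textbook facts about the Gumbel distribution. It also removes the extra hypotheses of [3] and gives a sharp uniform error term in (C).

Three points in the statements of [3] are false as printed, so we prove their corrected forms:

- The formula for $P(0)$ has an algebraic slip.
- The error bound for $\mathbb P_n(\Lambda<f)$ is too small far out in the upper tail. Part (C) implies that bound wherever it is true.
- The terms $\Phi$ and $\Psi$ are missing from the mean and variance.

Section 6 justifies these assertions. It is not needed for the proof of the Theorem.

The ingredients have precedents. Blocks of digits, and the observation that a long gap resets the legality condition, appear in [3]. Regeneration is used in [2]. Decomposing a word at the first occurrence of a pattern is classical [7], and one-step recursions for exponential laws are familiar from hitting-time statistics [8]. Section 4 uses Chernoff's exponential weighting. The comparison with a rounded Gumbel variable follows the theory of head runs [6].

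## 2. Legal words

A *block* is a word $c_1\cdots c_{s-1}d$ with $1\le s\le L$ and $0\le d<c_s$. There are $c_s$ blocks of length $s$. The one-letter word $0$ is a block, and every other block begins with a nonzero digit.

A word is *legal* if it is a prefix of a concatenation of blocks. Equivalently, it is a possibly empty concatenation of blocks followed by $c_1\cdots c_r$ for some $0\le r<L$. The *value* of $u_1\cdots u_n$ is $\sum_i u_iG_{n+1-i}$.

Let $W_n$ be the set of legal words of length $n$ with nonzero first digit. These are the legal decompositions of [3, 10].

**Lemma 1.**

1. *If $u$ is a concatenation of blocks, then $uv$ is legal if and only if $v$ is legal.*
2. *If $u$ is legal and $g\ge z$, then $u0^g$ is a concatenation of blocks.*
3. *Taking values is a bijection from $W_n$ to the integers of $[G_n,G_{n+1})$.*

*Proof.* 1. A block first differs from $c_1c_2\cdots$ at its last letter. So no block is a prefix of another, and parsing from the left is forced.

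2\. Write $u$ as blocks followed by $c_1\cdots c_r$ with $r<L$. Let $s>r$ be least with $c_s>0$. Then $s-r\le z$, and $c_1\cdots c_r0^{s-r}$ is a block. Each further zero is a block.

3\. We show by induction that the legal words of length $n$ take each value in $[0,G_{n+1})$ exactly once. This is clear for $n=0$. By induction, the words beginning with the block $c_1\cdots c_{s-1}d$, where $s\le n$, fill the interval of length $G_{n+1-s}$ starting at
$$
\sum_{i<s}c_iG_{n+1-i}+dG_{n+1-s}.
$$
By (1), these intervals tile $[0,G_{n+1})$, except for the last integer when $n<L$. That integer is the value of the one remaining word, $c_1\cdots c_n$. Finally, the words beginning with $0$ fill $[0,G_n)$. ∎

We identify integers with their words. Gaps make sense for any word. A digit $d\ge1$ gives $d-1$ gaps of length $0$, and two nonzero digits with exactly $g-1$ digits between them, all zero, give a gap of length $g$. Trailing zeros do not give a gap.

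**Lemma 2.** *There are $a>0$ and $0<\rho<1$ such that $G_n=a\lambda^n(1+O(\rho^n))$.*

*Proof.* Put $M(x)=1-\sum_sc_sx^s$. By (1),
$$
\sum_{n\ge0}G_{n+1}x^n=\frac{1+x+\dots+x^{L-1}}{M(x)}.
$$
If $|x|\le1/\lambda$ and $x\ne1/\lambda$, then $\operatorname{Re}x<1/\lambda$. Since $c_1>0$, this gives $\operatorname{Re}M(x)>0$. Also $M'(1/\lambda)<0$. So the only pole in this closed disc is a simple one at $1/\lambda$. Partial fractions give the claim, with
$$
a=\frac{1+\lambda^{-1}+\dots+\lambda^{1-L}}{-M'(1/\lambda)}. \tag{2}
$$
∎

By (1) the numbers $N_n=|W_n|=G_{n+1}-G_n$ are positive, and Lemma 2 gives
$$
N_n=K\lambda^{n-1}(1+O(\rho^n)). \tag{3}
$$

## 3. Cutting at a gap: proof of (C)

Let $f>z$. Put $\varepsilon=K\lambda^{-f}$ and $p_n=\mathbb P_n(\Lambda<f)$.

Marking a gap of length at least $f$ in a word $w\in W_n$ is the same as writing
$$
w=u\,0^{f-1}\,v,\qquad u\in W_i,\quad v\in W_{n-f+1-i},\quad 1\le i\le n-f.
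$$
Here $v$ starts at the nonzero digit that ends the gap, and any surplus zeros stay at the end of $u$. By parts 1 and 2 of Lemma 1, $u0^{f-1}v$ is legal exactly when $u$ and $v$ are, so all such pairs $(u,v)$ occur.

The marked gap is the leftmost gap of length at least $f$ exactly when $\Lambda(u)<f$. Counting all marked gaps, and then only the leftmost ones, gives
$$
\mathbb E_nX_f=\sum_{i=1}^{n-f}\omega_i,\qquad 
1-p_n=\sum_{i=1}^{n-f}p_i\,\omega_i,\qquad\text{where }\ 
\omega_i=\frac{N_iN_{n-f+1-i}}{N_n}. \tag{4}
$$

By (3), $\omega_i=\varepsilon\,(1+O(\rho^i+\rho^{n-f+1-i}))$. These errors sum to $O(\varepsilon)$, so
$$
\lim_{n\to\infty}\frac{\mathbb E_nX_f}{n}=K\lambda^{-f}\qquad(f>z), \tag{5}
$$
and, uniformly in $n$ and $f$,
$$
p_n=1-\varepsilon\sum_{i=1}^{n-f}p_i+O(\varepsilon). \tag{6}
$$

Part (C) is trivial for bounded $f$, so we may assume $f>z$ and $\varepsilon\le1$. Set
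$$
q_n=1-\varepsilon\sum_{i=1}^{n-1}p_i.
$$
This sum has fewer than $f$ terms beyond those in (6). Hence
$$
p_n=q_n+O(f\varepsilon),\qquad 
q_{n+1}=q_n-\varepsilon p_n=(1-\varepsilon)q_n+O(f\varepsilon^2). \tag{7}
$$
The sequence $e^{-n\varepsilon}$ satisfies the same recursion, because $e^{-\varepsilon}=1-\varepsilon+O(\varepsilon^2)$. So $\Delta_n=|q_n-e^{-n\varepsilon}|$ satisfies
$$
\Delta_1\le\varepsilon,\qquad \Delta_{n+1}\le(1-\varepsilon)\Delta_n+Bf\varepsilon^2, \tag{8}
$$
with $B\ge1$ independent of $n$ and $f$. By induction, $\Delta_n\le Bf\varepsilon$ for all $n$. Therefore $p_n=e^{-n\varepsilon}+O(f\varepsilon)$, which is (C). ∎

## 4. A geometric series: proof of (A) and (B)

A *piece* is a block other than $0$, followed by any number of zeros, possibly none. Give a piece $\sigma$ of length $|\sigma|$ the weight $\lambda^{-|\sigma|}$. The total weight is
$$
\Big(\sum_sc_s\lambda^{-s}-\lambda^{-1}\Big)\sum_{j\ge0}\lambda^{-j}=1.
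$$
The weights thus define a random piece $\sigma$, whose length has an exponential tail. Write $\sigma1$ for $\sigma$ followed by the digit $1$, and define
$$
d_f=\frac{\mathbb E\,X_f(\sigma1)}{\mathbb E\,|\sigma|}\qquad(f\ge0). \tag{9}
$$
The $d_f$ are nonincreasing, and $d_0>0$. The gaps of $\sigma1$ add up to $|\sigma|$, so $\sum_{f\ge1}d_f=1$.

**Lemma 3.** *For every $f\ge0$ and $\delta>0$,*
$$
\sum_{n\ge1}\mathbb P_n\big(|X_f-d_fn|>\delta n\big)<\infty. \tag{10}
$$

*Proof.* Fix a sign $\pm$. Call $w\in\bigcup_nW_n$ *bad* if $\pm(X_f(w)-d_f|w|)>\delta|w|$. For a piece $\sigma$, put
$$
h(\sigma)=\pm\big(X_f(\sigma1)-d_f|\sigma|\big)-\delta|\sigma|.
$$
The function $t\mapsto\mathbb Ee^{th(\sigma)}$ is finite near $0$. At $0$ it has value $1$ and derivative $-\delta\,\mathbb E|\sigma|<0$. So we can fix $t>0$ with $\theta=\mathbb Ee^{th(\sigma)}<1$.

By Lemma 1, each $w0^z$ is a concatenation of pieces $\sigma_1\cdots\sigma_r$. The gaps of the words $\sigma_j1$, taken together, are the gaps of $w$ and one more. So for bad $w$,
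$$
\sum_jh(\sigma_j)\ge-b,\qquad\text{where } b=1+(d_f+\delta)z.
$$
Different words $w$ give different sequences of pieces. Hence
$$
\sum_{w\text{ bad}}\lambda^{-|w|-z}
\le e^{tb}\sum_{r\ge1}\ \sum_{\sigma_1,\dots,\sigma_r}\ \prod_{j=1}^r\lambda^{-|\sigma_j|}e^{th(\sigma_j)}
=e^{tb}\sum_{r\ge1}\theta^r<\infty.
$$
By (3), each word of $W_n$ has probability $O(\lambda^{-n})$. Adding the two signs gives (10). ∎

Since $X_f/n\le\max_sc_s$ on $W_n$, Lemma 3 gives $\mathbb E_nX_f/n\to d_f$. Thus $C=d_0>0$ and
$$
P_n(k)\longrightarrow P(k)=\frac{d_k-d_{k+1}}{d_0}. \tag{11}
$$
This is a probability distribution because $d_k$ decreases to $0$.

By (5), $d_f=K\lambda^{-f}$ for $f>z$, which gives the stated formula for $P(k)$ when $k>z$. If $z=1$, then
$$
d_2=a-\frac a\lambda,\qquad d_1=1-\sum_{f\ge2}K\lambda^{-f}=1-a.
$$
These give $P(0)$ and $P(1)$, and (A) is proved.

By (10) and the first Borel–Cantelli lemma, almost surely $X_f(m_n)/n\to d_f$ for every $f$. On that event $\nu_{m_n}(k)\to P(k)$ for every $k$. This proves (B). ∎

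## 5. Rounding a Gumbel variable: proof of (D)

Let $Z$ have the Gumbel law $\mathbb P(Z<y)=\exp(-e^{-y})$. Its mean is $\gamma$ and its variance is $\pi^2/6$. Put $Y=\xi_n+Z/\ell$. For every integer $f$,
$$
\mathbb P(\lfloor Y\rfloor<f)=\mathbb P(Y<f)=\exp(-nK\lambda^{-f}).
$$

Let $D_f=|\mathbb P_n(\Lambda<f)-\mathbb P(\lfloor Y\rfloor<f)|$. Take $n$ large and put $f_0=\lceil\xi_n/2\rceil$, so that $\lambda^{f_0}\asymp\sqrt n$.

- For $f\ge f_0$, part (C) gives $D_f=O(f\lambda^{-f})$.
- For $1\le f<f_0$, both probabilities are at most their values at $f_0$. By (C), these values are $O(n^{-1/2}\log n)$.
- For $f\le0$, we have $D_f=\exp(-nK\lambda^{|f|})\le\lambda^{-|f|}/(nK)$.

Summation by parts now gives, for $j=1,2$,
$$
\big|\mathbb E_n\Lambda^j-\mathbb E\lfloor Y\rfloor^j\big|
\le\sum_{f\in\mathbb Z}|f^j-(f-1)^j|\,D_f=O(n^{-1/2}\log^{j+1}n).
$$
The means are $O(\log n)$. So $\Lambda$ and $\lfloor Y\rfloor$ have the same mean and variance up to $O(n^{-1/2}\log^3n)$.

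Write $\lfloor y\rfloor=y-\frac12+\psi(y)$, where $\psi(y)=\frac12-\{y\}$, and define
$$
\begin{aligned}
\Phi(x)&=\mathbb E\,\psi(x+Z/\ell),\\
\Psi(x)&=\operatorname{Var}\psi(x+Z/\ell)+2\operatorname{Cov}\big(Z/\ell,\ \psi(x+Z/\ell)\big).
\end{aligned} \tag{12}
$$
These functions have period $1$. They are continuous by dominated convergence, since $Z$ has a density. By their definition,
$$
\mathbb E\lfloor Y\rfloor=\xi_n+\frac\gamma\ell-\frac12+\Phi(\xi_n),\qquad
\operatorname{Var}\lfloor Y\rfloor=\frac{\pi^2}{6\ell^2}+\Psi(\xi_n).
$$
This proves (D) and completes the proof of the Theorem. ∎

## 6. Comparison with the statements in [3]

**The constant $K$.** In [3], $K=\lambda\mathcal R(1/\lambda)/\mathcal G(1/\lambda)$, where
$$
\mathcal R(x)=\frac{1-M(x)-x^L}{x},\qquad \mathcal G(x)=-\frac{M(x)}{x-1/\lambda}.
$$
This equals $\lambda^2(1-\lambda^{-L})/(-M'(1/\lambda))$, which is $a\lambda(\lambda-1)$ by (2). So the two definitions agree.

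**Almost sure convergence.** In [3] this means that $\nu_m\to P$ after a proportion $o(1)$ of each interval $[G_n,G_{n+1})$ is discarded. Part (B) implies this. Indeed, for probability distributions on the integers, pointwise convergence implies convergence in total variation, and almost sure convergence implies convergence in probability.

**The value of $P(0)$.** When all $c_s\ge1$, our formulas for $k\ge1$ agree with [3, Theorem 1.5]. That theorem prints
$$
P(0)=1-\frac aC\,(2\lambda^{-1}+a^{-1}-3).
$$
For the Fibonacci numbers, $\lambda=(1+\sqrt5)/2$, $a=\lambda/\sqrt5$ and $C=1-a$, so this expression equals $2$. The value in (A) is the one that makes the probabilities sum to $1$.

**The error term.** The error stated in [3, Theorem 1.9(1)] is $O(\mathcal E)$, where
$$
\mathcal E=nf(R/\lambda)^f+n\lambda^{-2f}+f(\lambda R)^{-n}
$$
and $1/\lambda<R<1$. (The lower limit is misprinted there as $\lambda$.) The proof in [3] also produces a term $O(fR^f)$, which is later dropped. With that term restored, the bound follows from (C) for all $n$ and $f$. Without it, the bound follows from (C) whenever $nR^f\ge1$. This range contains the window $f=\log_\lambda n+o(\log n)$ in which $\Lambda$ concentrates.

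For the remaining range, suppose that $f\to\infty$ and $f\le n=o(\lambda^f)$. By (6), $p_i=1-o(1)$ uniformly for $i\le n$, and therefore
$$
p_n-q_n=\varepsilon\sum_{n-f<i<n}p_i+O(\varepsilon)\sim f\varepsilon.
$$
By (8), $\Delta_n\le\varepsilon+nBf\varepsilon^2=o(f\varepsilon)$. Hence
$$
\mathbb P_n(\Lambda<f)-\exp(-nK\lambda^{-f})\sim Kf\lambda^{-f}. \tag{13}
$$
So the error term in (C) is sharp.

Now suppose $\mathcal E=o(f\lambda^{-f})$ along a sequence of pairs $(n,f)$, as happens for $n=f^2\to\infty$. The first term of $\mathcal E$ forces $nR^f\to0$, so $f\to\infty$ and $n=o(\lambda^f)$. The third term forces $n\ge f$ eventually. Then (13) shows that the bound $O(\mathcal E)$ fails along this sequence.

Consequently, on any set of pairs where the printed bound holds, we have $f\lambda^{-f}=O(\mathcal E)$, and (C) implies the printed bound there.

**The periodic terms.** Theorem 1.9(2) of [3] is (D) with $\Phi$ and $\Psi$ omitted. Neither can be omitted, for any recurrence. Since $\xi_n\to\infty$ and $\xi_{n+1}-\xi_n\to0$, every point modulo $1$ is a limit point of $(\xi_n)$. It therefore suffices to show that neither function vanishes identically.

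For $k\ne0$, the $k$th Fourier coefficient of $\psi$ is $1/(2\pi ik)$. Also $\mathbb Ee^{itZ}=\Gamma(1-it)$. Hence
$$
\int_0^1\Phi(x)e^{-2\pi ikx}\,dx=\frac{\Gamma(1-2\pi ik/\ell)}{2\pi ik}\ne0.
$$
Next, $\int_0^1\psi=0$, so the covariance in (12) integrates to zero over a period. Using $\int_0^1\psi^2=1/12$, we get
$$
\int_0^1\Psi(x)\,dx=\int_0^1\operatorname{Var}\psi(x+Z/\ell)\,dx=\frac1{12}-\int_0^1\Phi(x)^2\,dx.
$$
This is positive, because the middle integrand is positive.

These corrections are the analogues of the small oscillations and the constant $1/12$ known for the longest run of heads [6].

## References

1. O. Beckwith, A. Bower, L. Gaudet, R. Insoft, S. Li, S. J. Miller and P. Tosteson, *The average gap distribution for generalized Zeckendorf decompositions*, Fibonacci Quart. 51 (2013), 13–27.
2. I. Ben-Ari and S. J. Miller, *A probabilistic approach to generalized Zeckendorf decompositions*, SIAM J. Discrete Math. 30 (2016); arXiv:1405.2379.
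3. A. Bower, R. Insoft, S. Li, S. J. Miller and P. Tosteson, *The distribution of gaps between summands in generalized Zeckendorf decompositions*, arXiv:1402.3912; J. Combin. Theory Ser. A 135 (2015), 130–160.
4. Y. Chen, Z. Chen, B. Hii and S. J. Miller, *Gaps for PLRS with zero coefficients*, arXiv:2610.23991 (2026).
5. R. Dorward, P. L. Ford, E. Fourakis, P. E. Harris, S. J. Miller, E. A. Palsson and H. Paugh, *Individual gap measures from generalized Zeckendorf decompositions*, Unif. Distrib. Theory 12 (2017); arXiv:1509.03029.
6. L. Gordon, M. F. Schilling and M. S. Waterman, *An extreme value theory for long head runs*, Probab. Theory Related Fields 72 (1986), 279–287.
7. L. J. Guibas and A. M. Odlyzko, *String overlaps, pattern matching, and nontransitive games*, J. Combin. Theory Ser. A 30 (1981), 183–208.
8. M. Hirata, B. Saussol and S. Vaienti, *Statistics of return times: a general framework and new applications*, Comm. Math. Phys. 206 (1999), 33–55.
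9. R. Li and S. J. Miller, *Central limit theorems for gaps of generalized Zeckendorf decompositions*, Fibonacci Quart. 57 (2019); arXiv:1606.08110.
10. S. J. Miller and Y. Wang, *From Fibonacci numbers to central limit type theorems*, J. Combin. Theory Ser. A 119 (2012), 1398–1413.
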